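\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\om}{\omega}
\newcommand{\Pac}{P_{\rm a.c.}}
\newcommand{\jp}[1]{\langle #1\rangle}

\begin{document}

\title{\bf On the dispersive estimate for a discrete Schr\"odinger
equation in one dimension: a proof without edge analysis}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the dispersive estimate of Pelinovsky and Stefanov
\cite{PS} for the operator $H=-\Delta+V$ on $\Z$, in the form
$$
\|e^{itH}\Pac(H)\|_{l^1\to l^\infty}\le
C\exp\Big(5\sum_{n\in\Z}|n||V_n|\Big)\,t^{-1/3},\qquad t>0,
$$
where $C$ is an absolute constant. No non-resonance condition is imposed. The
proof applies one elementary inequality twice, first to the resolvent kernel
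and then to the derivative of its amplitude. It needs no Puiseux expansions,
scattering coefficients or Wiener algebra, and it does not distinguish between
resonant and non-resonant potentials.
\end{abstract}

\section{Introduction}

We study the group $e^{itH}$ generated on $l^2(\Z)$ by
\begin{equation}\label{H}
(Hw)_n=((-\Delta+V)w)_n=2w_n-w_{n+1}-w_{n-1}+V_nw_n .
\end{equation}
Put $\jp{n}=(1+n^2)^{1/2}$ and $\|w\|_{l^p_\sigma}=\|\jp{n}^\sigma w\|_{l^p}$.
The potential $V$ is always real and belongs to $l^1_1$, and we set
\begin{equation}\label{mu}
\mu=\sum_{n\in\Z}|n||V_n|,\qquad M=3e^{2\mu}.
\end{equation}
Our subject is the estimate
\begin{equation}\label{goal}
\|e^{itH}\Pac(H)\|_{l^1\to l^\infty}\le C_V\,t^{-1/3},\qquad t>0,
\end{equation}
where $\Pac(H)$ projects onto the absolutely continuous subspace of $H$.

For $V=0$, this estimate is due to Stefanov and Kevrekidis \cite{SK}. The main
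theorem of Pelinovsky and Stefanov \cite[Theorem 4]{PS} gives it for generic
(non-resonant) potentials in $l^1_s$ with $s>4$. Following the work of Goldberg
and Schlag \cite{GS} on the line, Cuccagna and Tarulli \cite{CT} reduced the
hypothesis to $V\in l^1_1$ without resonances and to $V\in l^1_2$ in general.
The closest earlier work, and the simplest proof we know of, is that of Egorova,
Kopylova and Teschl \cite{EKT}, which covers all $V\in l^1_1$. They use bounds
on the transformation kernels to place the Jost solutions in the Wiener algebra,
factor the Wronskian at each resonant edge, invert it by Wiener's lemma, and
treat three configurations of the lattice sites with the scattering relations.
The Wiener algebra method has recently been extended to generic matrix
potentials in \cite{BFGN}.

All these proofs establish regularity of the spectral density up to the edges
$0$ and $4$, and this is where resonances matter. Our starting point is that
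(\ref{goal}) does not require such regularity. Write the energy as
$2-2\cos\theta$. The rate $t^{-1/3}$ comes from the inflection point
$\theta=\pi/2$. Near the edges the natural rate is $t^{-1/2}$, so a logarithm
can be lost there. It is therefore enough to have an amplitude with
$|g|\lesssim1$ and $|g'|\lesssim1/\sin\theta$. Both bounds follow from Lemma
\ref{le:apriori} below, which holds whether or not there is a resonance. As a
by-product, $C_V$ depends only on $\mu$, a fact that we have not found in the
literature.

The individual tools are not new. Lemma \ref{le:apriori} combines the classical
flux identity for outgoing waves with the Volterra estimate familiar from
\cite{DT}; see \cite{DS} for other explicit resolvent bounds in one dimension.
Conjugation by the outgoing phase is used for low energy problems in the
continuum by Vasy \cite{Vasy}, and the conjugated equation is differentiated in
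the spectral parameter by Sussman \cite{Sussman}. The van der Corput lemma enters
as in \cite{SK,PS,EKT}. Apart from that lemma and textbook spectral theory, the
article is self-contained.

Let $H_0=-\Delta$, $R_0(\lambda)=(H_0-\lambda)^{-1}$ and
$R(\lambda)=(H-\lambda)^{-1}$. The kernel of an operator $A$ is written
$[A]_{n,m}$, the unit vector at the site $m$ is $\delta_m$, and a prime denotes
$d/d\theta$. We apply the difference expression (\ref{H}) to arbitrary sequences.

The plan is the following. Section 2 lists three facts about the free operator.
For finitely supported $V$, we bound the resolvent in Section 3 and its amplitude
in Section 4. The main result, Theorem \ref{th:main}, is proved in Section 5,
with the help of two short lemmas from Appendices A and B. Appendix C, which is
not needed for the main result, shows that the same method also yields the
weighted $t^{-3/2}$ estimate of \cite{KKK,PS}.

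\section{Properties of the free operator}

\begin{enumerate}
\item The map $\lambda=2-z-z^{-1}$ sends the half-disc
$D=\{|z|<1,\ {\rm Im}\,z>0\}$ conformally onto the upper half-plane. The boundary
point $\lambda=\om+i0$ with $\om\in(0,4)$ corresponds to
\begin{equation}\label{param}
z=e^{i\theta},\qquad \om=2-2\cos\theta,\qquad \theta\in(0,\pi).
\end{equation}
Unless we specify $z\in D$, the letters $z,\om,\theta$ are related by
(\ref{param}).

\item For any $z\ne0$, substitution gives
\begin{equation}\label{free}
(H_0-\lambda)z^{|\cdot-m|}=(z^{-1}-z)\delta_m .
\end{equation}
Hence $(z^{-1}-z)[R_0(\lambda)]_{n,m}=z^{|n-m|}$ for $z\in D$.

\item Let $s_k=\sin(k\theta)/\sin\theta$ for $k\ge1$ and $s_k=0$ for $k\le0$.
Then
\begin{equation}\label{sine}
(H_0-\om)s_{j-\cdot}=-\delta_j,\qquad
|s_k|\le\min\{k,\,1/\sin\theta\}\quad(k\ge1).
\end{equation}
\end{enumerate}

\section{Boundary values of the resolvent}

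In this section and the next, $V$ has finite support. None of the constants
depends on the size of the support.

\begin{definition}
A sequence $g$ is called flat if, for some $N$, it is constant on $\{n\ge N\}$
and constant on $\{n\le-N\}$. A sequence $w$ is called outgoing if
$w_n=z^{|n|}g_n$ with $g$ flat.
\end{definition}

\begin{lemma}\label{le:apriori}
For every $\theta\in(0,\pi)$ and every outgoing sequence $w$,
\begin{equation}\label{apriori}
\sin\theta\,\|w\|_{l^\infty}\le M\,\|(H-\om)w\|_{l^1}.
\end{equation}
\end{lemma}

\begin{proof}
Let $w_n=\alpha_\pm z^{|n|}$ for large $\pm n$. The sequence $f=(H-\om)w$ has
finite support. Put $X=\|w\|_{l^\infty}<\infty$ and $Y=\|f\|_{l^1}/\sin\theta$.
Since $V$ is real, only the boundary terms contribute to the imaginary part of
$\sum_{|n|\le N}\bar w_nf_n$. For large $N$, this gives
$$
-{\rm Im}\sum_n\bar w_nf_n
={\rm Im}\,(\bar w_Nw_{N+1}+\bar w_{-N}w_{-N-1})
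=\sin\theta\,(|\alpha_+|^2+|\alpha_-|^2),
$$
so that $|\alpha_\pm|\le\sqrt{XY}$. Next,
$$
w_n=\alpha_+z^n+\sum_{j>n}s_{j-n}(V_jw_j-f_j),
$$
because the two sides agree for large $n$ and, by (\ref{sine}), have the same
image under $H_0-\om$. Using both bounds on $s_k$, we get
$$
|w_n|\le\sqrt{XY}+Y+\sum_{j>n}j|V_j||w_j|,\qquad n\ge0.
$$
Downward induction on $n$ yields
$|w_n|\le(\sqrt{XY}+Y)\prod_{j>n}(1+j|V_j|)$, and the product is at most $e^\mu$.
The sites $n\le0$ are handled by reflection. Thus
$$
X\le e^\mu(\sqrt{XY}+Y)\le\tfrac12X+\big(\tfrac12e^{2\mu}+e^\mu\big)Y,
$$
and so $X\le3e^{2\mu}Y$.
\end{proof}

Fix $m\in\Z$, and for $z\in D$ define $u_n=(z^{-1}-z)[R(\lambda)]_{n,m}$.

\begin{lemma}\label{le:lap}
Each $u_n$ is a rational function of $z$ with real coefficients. It has no poles
on the arc (\ref{param}), and $|u_n|\le2M$ there.
\end{lemma}

\begin{proof}
The identity $R=R_0-R_0VR$ reads
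\begin{equation}\label{LS}
u_n=z^{|n-m|}-\frac{z}{1-z^2}\sum_jz^{|n-j|}V_ju_j .
\end{equation}
For $n\in{\rm supp}\,V$, this is a finite linear system whose determinant is
rational in $z$ and equals $1$ at $z=0$. By Cramer's rule and (\ref{LS}), all the
$u_n$ are rational with real coefficients, and their poles lie in one finite set.
At the points of the arc outside this set, (\ref{LS}) and (\ref{free}) show that
$u$ is outgoing and $(H-\om)u=-2i\sin\theta\,\delta_m$. Lemma \ref{le:apriori}
gives $|u_n|\le2M$ at these points, which rules out poles on the arc.
\end{proof}

The kernel of $R(\lambda)$ is thus continuous up to $(0,4)$, and
${\rm Re}\,u_n=2\sin\theta\,{\rm Im}[R(\om+i0)]_{n,m}$. Since $H$ is real and
$d\om=2\sin\theta\,d\theta$, Stone's formula becomes
\begin{equation}\label{stone}
[\varphi(H)]_{n,m}
=\frac1\pi\int_0^4\varphi(\om)\,{\rm Im}[R(\om+i0)]_{n,m}\,d\om
=\frac1\pi\int_0^\pi\varphi(\om)\,{\rm Re}\,u_n\,d\theta
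\end{equation}
for every bounded Borel function $\varphi$ that vanishes outside $(0,4)$.

\section{Amplitude of the scattered wave}

To differentiate in $\theta$ without producing factors of $n$, we remove the
outgoing phase. Let $L=z^{-|n|}(H-\om)z^{|n|}$. Lemma \ref{le:apriori} states
that
\begin{equation}\label{aprioriL}
\sin\theta\,\|g\|_{l^\infty}\le M\|Lg\|_{l^1}\qquad\mbox{for flat } g.
\end{equation}
Define $\nabla g_0=g_0$ and $\nabla g_n=g_n-g_{n\mp1}$ for $\pm n\ge1$. By
(\ref{H}),
\begin{equation}\label{L}
(Lg-Vg)_n=\begin{cases}
z^{-1}\nabla g_n-z\nabla g_{n\pm1}, & \pm n\ge1,\\
(z^{-1}-z)\nabla g_0-z\nabla g_1-z\nabla g_{-1}, & n=0.
\end{cases}
\end{equation}
Each $\nabla g_n$ occurs twice in these formulas, with the coefficients $z^{-1}$
and $-z$. Therefore
\begin{equation}\label{Lprime}
\|L'g\|_{l^1}\le2\|\nabla g\|_{l^1}.
\end{equation}
If $g$ is flat, then $\nabla g$ has finite support, and iteration of the first
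line of (\ref{L}) gives
\begin{equation}\label{tail}
|\nabla g_n|\le\sum_{\pm j\ge|n|}|(Lg-Vg)_j|,\qquad\pm n\ge1.
\end{equation}

\begin{lemma}\label{le:amp}
For all $n,m\in\Z$ and $\theta\in(0,\pi)$,
\begin{equation}\label{amp}
u_n=z^{|n-m|}+z^{|n|+|m|}g_n,\qquad |g_n|\le3M,\qquad
|g_n'|\le\frac{6M^2(1+\mu)}{\sin\theta}.
\end{equation}
\end{lemma}

\begin{proof}
Define $g$ by the first formula. By Lemma \ref{le:lap}, $g_n$ is smooth in
$\theta$ and $|g_n|\le2M+1\le3M$. If ${\rm supp}\,V\subset[-N,N]$, then
(\ref{LS}) shows that $g$ is constant on $\{n\ge N\}$ and on $\{n\le-N\}$ for
every $\theta$. Hence both $g$ and $g'$ are flat.

Subtracting (\ref{free}) from $(H-\om)u=(z^{-1}-z)\delta_m$, we obtain
\begin{equation}\label{geq}
Lg=f,\qquad f_n=-V_nz^{|n-m|-|n|-|m|}.
\end{equation}
The exponent lies between $-2|n|$ and $0$, so $\|f'\|_{l^1}\le2\mu$. Moreover,
$|(Lg-Vg)_j|=|V_ju_j|\le2M|V_j|$, and summation of (\ref{tail}) over $n$ gives
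$\|\nabla g\|_{l^1}\le3M+2M\mu$. We now differentiate (\ref{geq}) and use
(\ref{Lprime}):
$$
\|Lg'\|_{l^1}=\|f'-L'g\|_{l^1}\le2\mu+6M+4M\mu\le6M(1+\mu).
$$
It remains to apply (\ref{aprioriL}) to $g'$.
\end{proof}

\section{The dispersive estimate}

We now drop the assumption that $V$ has finite support.

\begin{theorem}\label{th:main}
There is an absolute constant $C$ such that, for every real $V\in l^1_1$ and
every $t>0$,
\begin{equation}\label{main}
\|e^{itH}\Pac(H)\|_{l^1\to l^\infty}\le Ce^{5\mu}\,t^{-1/3}.
\end{equation}
\end{theorem}

\begin{proof}
The norm in (\ref{main}) is the supremum of the absolute values of the kernel.
Truncation of $V$ does not increase $\mu$, so by Lemma \ref{le:trunc} of Appendix
A we may assume that $V$ has finite support. The same lemma shows that
$\Pac(H)={\bf 1}_{(0,4)}(H)$. By (\ref{stone}) and (\ref{amp}),
$$
[e^{itH}\Pac(H)]_{n,m}=\frac1\pi\int_0^\pi e^{it(2-2\cos\theta)}\,
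{\rm Re}\big(e^{i|n-m|\theta}+e^{i(|n|+|m|)\theta}g_n\big)\,d\theta .
$$
Expanding the real part, we get four integrals of the type considered in Lemma
\ref{le:osc} of Appendix B, with amplitudes $1$, $1$, $g_n$ and $\bar g_n$. By
(\ref{amp}), that lemma applies to each of them with
$A=6M^2(1+\mu)\le54e^{5\mu}$.
\end{proof}

\begin{remark}
Theorem \ref{th:main} contains Theorem 4 of \cite{PS}, since
$l^1_{2\sigma-1}\subset l^1_1$ for $\sigma>\frac52$. It also contains the
unweighted $l^1\to l^\infty$ estimates for $e^{itH}$ in \cite{CT,EKT}.
\end{remark}

\appendix

\section{Approximation by finitely supported potentials}

Let $V^N=V{\bf 1}_{[-N,N]}$ and $H^N=-\Delta+V^N$.

\renewcommand{\thelemma}{A}
\begin{lemma}\label{le:trunc}
If $V\in l^1_1$, then $\Pac(H)={\bf 1}_{(0,4)}(H)$, and for all $t,n,m$,
$$
\lim_{N\to\infty}[e^{itH^N}\Pac(H^N)]_{n,m}=[e^{itH}\Pac(H)]_{n,m}.
$$
\end{lemma}

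\begin{proof}
Let $\varphi$ be a bounded Borel function that vanishes outside $(0,4)$. By
(\ref{stone}) and Lemma \ref{le:lap},
\begin{equation}\label{dom}
|[\varphi(H^N)]_{n,m}|\le M\int_0^\pi|\varphi(\om)|\,d\theta
\qquad\mbox{for all } N.
\end{equation}
If $\varphi\in C_c(0,4)$, then $\varphi(H^N)\to\varphi(H)$ in norm because
$H^N\to H$ in norm, so (\ref{dom}) holds for $H$ as well. The spectral measures
of $H$ for the pairs $\delta_n,\delta_m$ are therefore dominated on $(0,4)$ by
$M\,d\theta$. Hence $H$ is absolutely continuous on $(0,4)$ and satisfies
(\ref{dom}) for every $\varphi$ as above. Since $V$ is compact, the rest of the
spectrum is countable by Weyl's theorem. This proves the first claim, for $H$ and
for each $H^N$.

Finally, $C_c(0,4)$ is dense in $L^1(d\theta)$, so the uniform bound (\ref{dom})
extends the convergence $[\varphi(H^N)]_{n,m}\to[\varphi(H)]_{n,m}$ to
$\varphi(\om)=e^{it\om}{\bf 1}_{(0,4)}(\om)$.
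\end{proof}

\section{An oscillatory integral}

We use the following statement from \cite[p.~334]{Stein}.

\medskip\noindent
{\bf Van der Corput Lemma.} {\em Let $h$ and $g$ be smooth on $[a,b]$, with $h$
real and $|h^{(k)}|\ge1$. Suppose that $k\ge2$, or that $k=1$ and $h'$ is
monotone. Then, for $t>0$,
$$
\Big|\int_a^be^{ith}g\,d\theta\Big|\le
c_k\,t^{-1/k}\Big(|g(b)|+\int_a^b|g'|\,d\theta\Big),
$$
where $c_k$ depends only on $k$.}

\renewcommand{\thelemma}{B}
\begin{lemma}\label{le:osc}
Let $g$ be smooth on $(0,\pi)$, with $|g|\le A$ and $|g'|\le A/\sin\theta$. Then,
for all $p\in\mathbb{R}$ and $t>0$,
$$
\Big|\int_0^\pi e^{it(2-2\cos\theta)+ip\theta}g\,d\theta\Big|\le CA\,t^{-1/3},
$$
where $C$ is an absolute constant.
\end{lemma}

\begin{proof}
The claim is trivial for $t\le8$. For $t>8$, put $\varepsilon=t^{-1/3}<\pi/4$ and
$h=2-2\cos\theta+p\theta/t$. The intervals $(0,\varepsilon)$ and
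$(\pi-\varepsilon,\pi)$ contribute at most $2A\varepsilon$. On $[\pi/4,3\pi/4]$
we have $|h'''|=2\sin\theta\ge1$, so this interval contributes at most
$CAt^{-1/3}$. On the two remaining intervals $|h''|=2|\cos\theta|\ge1$, and they
contribute at most
$$
CAt^{-1/2}\Big(1+\int_\varepsilon^{\pi/4}\frac{d\theta}{\sin\theta}\Big)
\le CAt^{-1/2}\log t\le CAt^{-1/3}.
$$
Adding the three bounds proves the lemma.
\end{proof}

\section{The weighted estimate}

The other dispersive estimate in \cite{PS}, their Theorem 3, assumes
$V\in l^1_{2\sigma-1}\subset l^1_4$ and concerns non-resonant spectral edges. We
recover it by differentiating once more. A version with weaker decay assumptions
and weights is proved in \cite{EKT}.

\begin{theorem}
Let $V\in l^1_3$ and $\sigma>\frac52$. Suppose that neither $Hw=0$ nor $Hw=4w$
has a nonzero bounded solution. Then there is a constant $C$, depending on $V$
and $\sigma$, such that
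$$
\|e^{itH}\Pac(H)\|_{l^2_\sigma\to l^2_{-\sigma}}\le Ct^{-3/2},\qquad t>0.
$$
\end{theorem}

\begin{proof}
In this proof $L$ and $R$ refer to $H^N$, and the constants do not depend on $N$
or $\theta$. We claim that for large $N$ and all flat $b$,
\begin{equation}\label{generic}
\|b\|_{l^\infty}\le C\|Lb\|_{l^1_1}.
\end{equation}
If not, there are $N_k\to\infty$, $\theta_k\in(0,\pi)$ and flat $b^k$ such that
$\|b^k\|_{l^\infty}=1$ and $\|L_kb^k\|_{l^1_1}\to0$ for the corresponding
operators $L_k$. By (\ref{aprioriL}), $\sin\theta_k\to0$. Along a subsequence,
$e^{i\theta_k}\to\zeta\in\{1,-1\}$ and $b^k\to b$ pointwise. Then
$w_n=\zeta^{|n|}b_n$ is a bounded solution of $Hw=(2-2\zeta)w$, so $b=0$. Choose
$J$ with $\sum_{|j|>J}|j||V_j|\le\frac12$. Summing (\ref{tail}) over $|n|>J$, we
reach the contradiction
$$
1=\|b^k\|_{l^\infty}\le\max_{|n|\le J}|b^k_n|+\|L_kb^k\|_{l^1_1}+\tfrac12
\longrightarrow\tfrac12 .
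$$

Since $V\in l^1_3$, the bounds (\ref{tail}) and (\ref{generic}) give, for flat
$b$,
\begin{equation}\label{weighted}
\|b\|_{l^\infty}\le\|\nabla b\|_{l^1_k}\le C\|Lb\|_{l^1_{k+1}},\qquad k=0,1,2.
\end{equation}
By (\ref{L}), we also have
$\|L'b\|_{l^1_k}+\|L''b\|_{l^1_k}\le C\|\nabla b\|_{l^1_k}$. Now let
$G_{n,m}=[R(\om+i0)]_{n,m}$ and $b_n=z^{|m|-|n|}G_{n,m}$. The sequences
$b,b',b''$ are flat by (\ref{LS}), and
$$
Lb=\delta_m,\qquad Lb'=-L'b,\qquad Lb''=-2L'b'-L''b.
$$
Applying (\ref{weighted}) to these equations in turn, we find
$$
\|b^{(j)}\|_{l^\infty}\le\|\nabla b^{(j)}\|_{l^1_k}\le C\jp{m}^{j+k+1},
\qquad j+k\le2.
$$
Hence $|G^{(j)}_{n,m}|\le C\jp{n}^2\jp{m}^2$ for $j\le2$, first when $|m|\le|n|$,
and then for all $n,m$ because $G_{n,m}=G_{m,n}$.

By Lemma \ref{le:lap}, $G_{n,m}$ is rational in $z$ with real coefficients. Being
bounded on the arc, it is finite and real at $z=\pm1$. We may therefore integrate
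by parts in (\ref{stone}) without boundary terms:
$$
[e^{itH^N}\Pac(H^N)]_{n,m}
=\frac{i}{\pi t}\int_0^\pi e^{it(2-2\cos\theta)}\,{\rm Im}\,G'_{n,m}\,d\theta .
$$
Split $[0,\pi]$ into four equal intervals. Apply the van der Corput lemma with
$k=2$ on the outer two and with $k=1$ on the inner two. For $t\ge1$, the kernel
is then bounded by $Ct^{-3/2}\jp{n}^2\jp{m}^2$, and Lemma \ref{le:trunc}
transfers this bound to $H$. Since $\sum_n\jp{n}^{4-2\sigma}<\infty$, the
Cauchy--Schwarz inequality gives the theorem for $t\ge1$. For $t<1$, it follows
from unitarity.
\end{proof}

\end{document}
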